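\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Bilinear multipliers for contraction semigroups]{Bilinear Multiplier Theorems for Symmetric Contraction Semigroups via Markov Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the bilinear Coifman--Meyer theorem for generators of symmetric contraction semigroups on arbitrary measure spaces. For generators with a Mihlin functional calculus, we remove the product formula assumed in Wr\'obel's theorem and extend the range of the target exponent to $p>1/2$. For holomorphic symbols no further hypothesis on the generator is needed and the constants are universal. If the angle of holomorphy exceeds $\pi/2$, the endpoint estimate $L^1\times L^1\to L^{1/2,\infty}$ also holds.
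\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In 1970 Stein \cite{Stein} showed that much of Littlewood--Paley theory requires nothing more than a symmetric Markov semigroup on a measure space. Cowling \cite{Cowling} extended Stein's multiplier theorem to all symmetric semigroups $e^{-tL}$ that are contractive on every $L^q$, and Carbonaro and Dragi\v{c}evi\'c \cite{CD} found the optimal angle in this theorem. These results involve neither a metric nor a kernel estimate. Our subject is their bilinear counterpart.

On $\R^d$, the theorem of Coifman and Meyer \cite{CM} concerns symbols satisfying
\[
|\partial^\alpha m(\xi,\eta)|\le C_\alpha(|\xi|+|\eta|)^{-|\alpha|}.
\]
The associated bilinear Fourier multiplier maps $L^{p_1}\times L^{p_2}$ into $L^p$ when $1/p=1/p_1+1/p_2$ and $1<p,p_1,p_2<\infty$. Kenig and Stein \cite{KS} and Grafakos and Torres \cite{GT} removed the restriction $p>1$ and obtained weak type estimates when $p_1$ or $p_2$ equals $1$.

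Wr\'obel \cite{Wrobel} formulated the problem for the generator $L$ of a symmetric contraction semigroup, by setting
\[
B_m(f_1,f_2)(x)=m(L\otimes I,I\otimes L)(f_1\otimes f_2)(x,x).
\]
He proved a Coifman--Meyer theorem for $p>1$ under two main hypotheses. The first, (MH), is that $L$ has a Mihlin functional calculus. The second, (PF), is a \emph{product formula}: if one function has its spectrum in a dyadic band and another has much lower spectrum, then their product has its spectrum in a fixed enlargement of that band. He verified (PF) for the discrete Laplacian on $\Z^d$, the Dunkl Laplacian and the Jacobi operator, and he proposed the problem of replacing it by a less rigid condition \cite[Section 1]{Wrobel}.

The other results known to us rely on a special structure or on geometry. Mukherjee and Parui \cite{MP} treated non-radial Dunkl multipliers, using the support properties of Dunkl translations; see \cite{BH} for a recent H\"ormander version. Semigroup paraproducts were studied in \cite{Bernicot,Frey,BCF} on doubling spaces, under kernel or off-diagonal bounds. For divergence form operators on open sets, \cite{CDKS} gives dimension-free bounds in the Banach range for a paraproduct form in which all three functions, the dual one included, are smoothed by a semigroup. For radial Fourier multipliers, a dimension-free smoothness condition for $L^2\times L^2\to L^1$ is given in \cite{HM}.

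Our first result (Theorem \ref{thm:mihlin}) solves Wr\'obel's problem: \emph{the product formula can be deleted, and no condition is needed in its place}. Moreover, the conclusion holds for all $1<p_1,p_2<\infty$, hence also for $1/2<p\le1$.

Our second result (Theorem \ref{thm:hol}) dispenses with (MH) as well. For symbols holomorphic in a product of sectors, with the same angle as in the optimal linear theorem, $B_m$ is bounded for \emph{every} symmetric contraction semigroup, with a constant that does not depend on the semigroup. If the angle exceeds $\pi/2$, the weak type estimates hold too, down to $L^1\times L^1\to L^{1/2,\infty}$. This covers, for example, Laplacians on arbitrary complete manifolds and graphs, and magnetic Schr\"odinger operators with non-negative potentials, whose semigroups need not preserve positivity.

We take the plan of the proof from Mukherjee and Parui \cite{MP}, who build on \cite{MS,Wrobel}. The symbol is expanded into products of modulated Littlewood--Paley pieces, and the decay of the coefficients is played against the growth of the modulated square functions. In the off-diagonal part a third square function is placed on the dual function. A Calder\'on--Zygmund decomposition then gives $p\le1$.

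Three obstacles arise in our setting. First, the third square function is inserted in \cite{MP,Wrobel} by exact spectral localization of products, which is unavailable. We show that for Markov chains the high frequency part of a product always decays geometrically (Theorem \ref{thm:product}). The square function used for this is a relative of one introduced by Meyer \cite{Meyer}, and the idea of using a Leibniz rule in place of spectral localization appears in \cite{BCF,BF,CDKS}. Second, there are no balls. We use instead an obstacle problem, known in potential theory as partial balayage \cite{GS}. Its use as a substitute for the Calder\'on--Zygmund decomposition is due to Ouyang, Spector and Stockdale \cite{OSS}; see also \cite{LLL} for geometry-independent linear endpoint estimates on manifolds. Third, both devices require positivity. We recover it by approximating the semigroup with matrices and absorbing the phases of their entries into a finite covering. The separation of a symmetric contraction into modulus and phase is borrowed from the linear theory \cite{CD,Haase}.

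Section \ref{sec:prel} contains preliminaries. The Littlewood--Paley type theorems are proved in Section \ref{sec:LP}, and the decomposition in Section \ref{sec:CZ}. The main theorems are stated in Section \ref{sec:main}. Section \ref{sec:red} reduces their strong type assertions to one paraproduct, Section \ref{sec:chains} treats finite Markov chains, and Section \ref{sec:proofs} completes the proofs. The letter $C$ stands for a constant that may change at each occurrence. It depends only on the exponents, the numerical parameters and the auxiliary functions involved, and never otherwise on the measure space or the semigroup.

\section{Preliminaries on Symmetric Contraction Semigroups}\label{sec:prel}

Let $(X,\mu)$ be a $\sigma$-finite measure space and let $L^q=L^q(X,\mu)$, with complex scalars. For $0<\theta<\pi$ and $1<q<\infty$ we put
\[
\Sigma_\theta=\{z\neq0:|\arg z|<\theta\},\qquad \theta_q=\arcsin|1-2/q|<\pi/2 .
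\]

\begin{defn}
A \emph{generator} is an injective, non-negative, self-adjoint operator $L$ on $L^2$ such that $T_t=e^{-tL}$ satisfies $\|T_tf\|_q\le\|f\|_q$ for all $t>0$, $1\le q\le\infty$ and $f\in L^2\cap L^q$. A generator is a \emph{chain} if $X$ is finite, all points have positive mass, and the matrices $T_t$ have non-negative entries.
\end{defn}

We shall use the following linear theorem.

\begin{thm}[\cite{CD}]\label{thm:CD}
Let $L$ be a generator, $1<q<\infty$ and $\theta_q<\theta<\pi$. If $F$ is bounded and holomorphic in $\Sigma_\theta$, then
\[
\|F(L)f\|_q\le C_{q,\theta}\,\sup_{\Sigma_\theta}|F|\,\|f\|_q,\qquad f\in L^2\cap L^q.
\]
In particular, $\|L^{i\xi}\|_{q\to q}\le C_{q,\theta}\,e^{\theta|\xi|}$ for $\xi\in\R$.
\end{thm}

The constant is necessarily uniform in $L$, because a countable direct sum of generators is a generator.

We now define $B_m$. Let $\mathcal K\subset L^2(X\times X)$ consist of the kernels of trace class operators, that is, of the sums $K=\sum_\nu u_\nu\otimes v_\nu$ with $\sum_\nu\|u_\nu\|_2\|v_\nu\|_2<\infty$. The function $\diag K=\sum_\nu u_\nu v_\nu\in L^1$ does not depend on the representation, since its integral against $w\in L^\infty$ is the trace of $wK$. For a bounded Borel function $m$ on $(0,\infty)^2$ we set
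\[
B_m(f_1,f_2)=\diag\big[m(L\otimes I,I\otimes L)(f_1\otimes f_2)\big]
\]
whenever the function in brackets lies in $\mathcal K$. Suppose that $m(\lambda_1,\lambda_2)=\int F_y(\lambda_1)\widetilde F_y(\lambda_2)\,dy$, where $y$ runs over some measure space, and that
\[
\int\|F_y(L)f_1\|_2\|\widetilde F_y(L)f_2\|_2\,dy<\infty.
\]
Then the spectral theorem and Fubini's theorem give
\begin{equation}\label{eq:rule}
B_m(f_1,f_2)=\int F_y(L)f_1\cdot\widetilde F_y(L)f_2\,dy\quad\text{in }L^1.
\end{equation}

Our test functions form the space
\[
\D=\chi(L)L^2,\qquad \chi(z)=z/(1+z)^2 .
\]
We call $(\lambda_1\partial_1)^{a_1}(\lambda_2\partial_2)^{a_2}m$ a \emph{logarithmic derivative} of order $a_1+a_2$. Every symbol below has bounded logarithmic derivatives up to order three. Hence $m(\lambda_1,\lambda_2)\chi(\lambda_1)\chi(\lambda_2)$ has an integrable Mellin transform. By \eqref{eq:rule}, $B_m$ is defined on $\D\times\D$, and for some finite number $N(m)$,
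\begin{equation}\label{eq:cont}
\|B_m(\chi(L)h_1,\chi(L)h_2)\|_1\le N(m)\|h_1\|_2\|h_2\|_2 .
\end{equation}
For $\varepsilon>0$ let
\[
\rho_\varepsilon(z)=\Big(1-\frac{\varepsilon}{\varepsilon+z}\Big)\frac1{1+\varepsilon z}.
\]
The operator $\rho_\varepsilon(L)$ maps $L^2$ into $\D$ and has norm at most $2$ on each $L^q$, $1\le q\le\infty$. It tends strongly to $I$ on $L^2$ as $\varepsilon\to0$.

For the rest of this section $L$ is a chain. It is then a real, positive definite matrix. If $Q_\lambda$ are its eigenprojections, then
\begin{equation}\label{eq:finite}
B_m(f_1,f_2)=\sum_{\lambda,\lambda'}m(\lambda,\lambda')\,Q_\lambda f_1\cdot Q_{\lambda'}f_2 .
\end{equation}
Matrices act by $Kf(x)=\sum_yK(x,y)f(y)$. Put
\[
R_j=(I+2^{-j}L)^{-1}\quad(j\in\Z),\qquad Mf=\sup_{t>0}\,(I+tL)^{-1}|f| .
\]
Then $R_j(x,y)\ge0$, $R_j1\le1$, $\mu(x)R_j(x,y)=\mu(y)R_j(y,x)$ and $|f|\le Mf$. Resolvents are averages of ergodic means, so the Hopf--Dunford--Schwartz theorem \cite[Section VIII.7]{DS} gives
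\begin{equation}\label{eq:max}
\|Mf\|_q\le C_q\|f\|_q,\qquad 1<q\le\infty .
\end{equation}

Given $\theta\in(\pi/2,\pi)$, we let $\Gamma$ be the positively oriented boundary of $\Sigma_{\vartheta}$, where $\vartheta=(\theta+\pi/2)/2$, and we put $c=|\cos\vartheta|>0$. For $z\in\Gamma$ we have $(z-L)^{-1}=-\int_0^\infty e^{tz}T_t\,dt$, and therefore
\begin{equation}\label{eq:res}
|(z-L)^{-1}f|\le\int_0^\infty e^{-ct|z|}\,T_t|f|\,dt\le\frac{Mf}{c|z|}.
\end{equation}

\begin{lem}\label{lem:basic}
Let $L$ be a chain.
\begin{enumerate}[label=(\roman*)]
\item Let $\theta>\pi/2$ and $\gamma,t>0$. If $F$ is holomorphic in $\Sigma_\theta$ and $|F(z)|\le\min(|z|/t,t/|z|)^\gamma$, then $|F(L)f|\le C_{\theta,\gamma}Mf$.
\item If $1\le q<\infty$ and $v_j\ge0$, then $\|\sum_jR_jv_j\|_q\le C\|\sum_jv_j\|_q$.
\item If $1<q<\infty$, then $\|(\sum_j|R_ju_j|^2)^{1/2}\|_q\le C\|(\sum_j|u_j|^2)^{1/2}\|_q$.
\end{enumerate}
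\end{lem}

\begin{proof}
Part (i) follows from Cauchy's formula on $\Gamma$ and \eqref{eq:res}. For $w\ge0$ we have $\int w\sum_jR_jv_j\,d\mu\le\int Mw\sum_jv_j\,d\mu$, so (ii) follows from \eqref{eq:max}. Since $|R_ju|^2\le R_j|u|^2$, part (ii) implies (iii) for $q\ge2$. Duality gives (iii) for $q<2$.
\end{proof}

\section{Littlewood--Paley Type Theorems}\label{sec:LP}

Let $\Psi$ be the class of holomorphic functions $\beta$ in $\Sigma_{\pi/2}$ that are $O(\min(|z|,|z|^{-1})^\gamma)$ for some $\gamma>0$. For $\beta\in\Psi$ put
\[
G_\beta f=\Big(\sum_{j\in\Z}|\beta(2^{-j}L)f|^2\Big)^{1/2}.
\]
The first theorem is standard. It plays the part of the modulated square function estimate in \cite{MP}.

\begin{thm}\label{thm:square}
Let $L$ be a generator, $\beta\in\Psi$, $1<q<\infty$ and $\xi\in\R$. Then
\[
\|G_\beta(L^{i\xi}f)\|_q\le C\,\|L^{i\xi}\|_{q\to q}\,\|f\|_q,\qquad f\in L^2\cap L^q.
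\]
\end{thm}

\begin{proof}
The finite sums $\sum_j\pm\beta(2^{-j}z)$ are uniformly bounded in $\Sigma_{\pi/2}$. Apply Theorem \ref{thm:CD} and Khintchine's inequality to the function $L^{i\xi}f$.
\end{proof}

We fix the following resolution of the identity:
\[
\phi(z)=\frac{1+3z}{(1+z)^3},\quad \psi(z)=\phi(z)-\phi(2z),\quad S_j=\phi(2^{-j}L),\quad \Delta_j=\psi(2^{-j}L).
\]
In each sector $\Sigma_\theta$ with $\theta<\pi$,
\begin{equation}\label{eq:phi}
\begin{gathered}
|\phi(z)|\le C(1+|z|)^{-2},\qquad |1-\phi(z)|\le C\min(1,|z|^2),\\
|\psi(z)|\le C\min(|z|,|z|^{-1})^2 .
\end{gathered}
\end{equation}
Also $\sum_j\psi(2^{-j}z)=1$ and $S_j=\sum_{k\ge0}\Delta_{j-k}$.

For the rest of this section $L$ is a chain. Lemma \ref{lem:basic}(i), applied to dilates of $\psi$ and of $\phi(z)-(1+z)^{-1}$, gives
\begin{equation}\label{eq:dom}
|S_jf|+|\Delta_jf|\le C\,Mf .
\end{equation}
We measure the oscillation of a function $u$ at the scale $k\in\Z$ by
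\[
d_k(u)(x)=\Big(\sum_yR_k(x,y)|u(x)-u(y)|^2+(1-R_k1(x))|u(x)|^2\Big)^{1/2}.
\]
For each $x$ this is a seminorm in $u$.

\begin{lem}\label{lem:osc}
For all $k\in\Z$ and all functions $u,v$,
\begin{gather}
|(I-R_k)u|^2\le d_k(u)^2\le2|u|^2+2R_k|u|^2,\label{eq:d1}\\
\|d_k(u)\|_2^2\le2^{1-k}\langle Lu,u\rangle,\label{eq:d2}\\
\|d_k(uv)\|_2^2\le2\|u\,d_k(v)\|_2^2+2\|v\,d_k(u)\|_2^2 .\label{eq:d3}
\end{gather}
\end{lem}

\begin{proof}
The weights $R_k(x,y)$ and $1-R_k1(x)$ add up to $1$. Thus the first inequality in \eqref{eq:d1} is the Cauchy--Schwarz inequality, and the second is immediate. Expanding the square and using the symmetry of $R_k$, we find
\[
\|d_k(u)\|_2^2=\int|u|^2(1+R_k1)\,d\mu-2\langle R_ku,u\rangle\le2\langle(I-R_k)u,u\rangle .
\]
As $I-R_k\le2^{-k}L$, this gives \eqref{eq:d2}. For \eqref{eq:d3}, write
\[
u(x)v(x)-u(y)v(y)=u(x)(v(x)-v(y))+v(y)(u(x)-u(y)).
\]
Square, sum against $\mu(x)R_k(x,y)$, and interchange $x$ and $y$ in the second term. The remaining part $(1-R_k1)|uv|^2$ is already contained in $|u|^2d_k(v)^2$.
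\end{proof}

\begin{prop}\label{prop:osc}
For every integer $\ell\ge0$,
\[
\Big\|\Big(\sum_jd_{j+\ell}(\Delta_jf)^2\Big)^{1/2}\Big\|_4+\Big\|\Big(\sum_jd_{j+\ell}(S_jf)^2\Big)^{1/2}\Big\|_4\le C\,2^{-\ell/6}\|f\|_4 .
\]
\end{prop}

\begin{proof}
Let $O_\ell f=(\sum_jd_{j+\ell}(\Delta_jf)^2)^{1/2}$. By \eqref{eq:d2} and \eqref{eq:phi},
\[
\|O_\ell f\|_2^2\le2^{1-\ell}\,\|f\|_2^2\,\sup_{\lambda>0}\sum_j2^{-j}\lambda\,\psi(2^{-j}\lambda)^2\le C\,2^{-\ell}\|f\|_2^2 .
\]
By \eqref{eq:d1}, Lemma \ref{lem:basic}(ii) and Theorem \ref{thm:square},
\[
\|O_\ell f\|_8\le C\|G_\psi f\|_8\le C\|f\|_8 .
\]
Now $O_\ell f(x)$ is the $\ell^2$ norm of a vector depending linearly on $f$, and $\frac14=\frac13\cdot\frac12+\frac23\cdot\frac18$. The Riesz--Thorin theorem yields $\|O_\ell f\|_4\le C2^{-\ell/6}\|f\|_4$. Finally, $S_j=\sum_{k\ge0}\Delta_{j-k}$ implies
\[
\Big(\sum_jd_{j+\ell}(S_jf)^2\Big)^{1/2}\le\sum_{k\ge0}O_{\ell+k}f ,
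\]
and we sum a geometric series.
\end{proof}

The next theorem is our substitute for the product formula.

\begin{thm}\label{thm:product}
Let $L$ be a chain and let $1<q,q_1,q_2<\infty$ satisfy $1/q=1/q_1+1/q_2$. There is $\epsilon=\epsilon(q_1,q_2)>0$ such that, for $\ell\ge0$ and $e\in\{0,1\}$,
\[
\Big\|\Big(\sum_j\big|(I-R_{j+\ell})(\Delta_jf\cdot S_{j-e}g)\big|^2\Big)^{1/2}\Big\|_q\le C\,2^{-\epsilon\ell}\|f\|_{q_1}\|g\|_{q_2}.
\]
\end{thm}

\begin{proof}
Denote the square function on the left by $E_\ell$. By Lemma \ref{lem:basic}(iii), \eqref{eq:dom}, \eqref{eq:max} and Theorem \ref{thm:square},
\begin{equation}\label{eq:nodecay}
\|E_\ell\|_q\le C\|G_\psi f\cdot Mg\|_q\le C\|f\|_{q_1}\|g\|_{q_2}
\end{equation}
for all admissible exponents. On the other hand, \eqref{eq:d1}, \eqref{eq:d3} and \eqref{eq:dom} give
\[
\|E_\ell\|_2^2\le C\int\Big[(Mf)^2\sum_jd_{j+\ell}(S_{j-e}g)^2+(Mg)^2\sum_jd_{j+\ell}(\Delta_jf)^2\Big]d\mu .
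\]
The Cauchy--Schwarz inequality and Proposition \ref{prop:osc} then show that
\begin{equation}\label{eq:decay}
\|E_\ell\|_2\le C\,2^{-\ell/6}\|f\|_4\|g\|_4 .
\end{equation}
The admissible points $(1/q_1,1/q_2)$ form an open triangle. Each of them is therefore a convex combination, with positive weights, of $(1/4,1/4)$ and another admissible point. Bilinear complex interpolation between \eqref{eq:nodecay} and \eqref{eq:decay}, with values in $L^q(\ell^2)$, finishes the proof.
\end{proof}

\section{A Calder\'on--Zygmund Decomposition for Chains}\label{sec:CZ}

In the decomposition below, which is a discrete form of the one in \cite{OSS}, the bad part need not vanish outside the exceptional set. Instead, all bounded holomorphic functions of $L$ applied to it are controlled there.

\begin{prop}\label{prop:CZ}
Let $L$ be a chain, $\pi/2<\theta<\pi$, $1\le r<\infty$ and $\alpha>0$. For every function $f$ there are a set $\Omega\subset X$ and a decomposition $f=g+b$ such that
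\begin{enumerate}[label=(\roman*)]
\item $\mu(\Omega)\le4\alpha^{-r}\|f\|_r^r$;
\item $\|g\|_q^q\le5^q\alpha^{q-r}\|f\|_r^r$ for $r\le q<\infty$;
\item $|F(L)b(x)|\le C_\theta\,\alpha\sup_{\Sigma_\theta}|F|$ for all $x\notin\Omega$ and all bounded holomorphic $F$ in $\Sigma_\theta$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose first that $f\ge0$. We have
\begin{equation}\label{eq:sqrt}
L^{1/2}u=\frac1{2\sqrt\pi}\int_0^\infty(u-T_tu)\,t^{-3/2}\,dt,
\end{equation}
and in particular $L^{1/2}1\ge0$. As $L^{1/2}$ is positive definite, the functional
\[
\tfrac12\langle L^{1/2}u,u\rangle+\langle\alpha-f,u\rangle
\]
attains its minimum on the cone $\{u\ge0\}$. Let $u$ be the minimizer, and put
\[
b=L^{1/2}u,\qquad g=f-b,\qquad \Omega=\{u>0\}.
\]
Varying $u$ at one point shows that $g\le\alpha$ everywhere and $g=\alpha$ on $\Omega$. If $x\notin\Omega$, then \eqref{eq:sqrt} gives
\begin{equation}\label{eq:off}
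0\le\frac1{2\sqrt\pi}\int_0^\infty T_tu(x)\,t^{-3/2}\,dt=-b(x)=g(x)-f(x)\le\alpha .
\end{equation}
Hence $0\le g\le\alpha$ on $X$. Moreover $\int b\,d\mu=\langle u,L^{1/2}1\rangle\ge0$, so
\begin{equation}\label{eq:mass}
\alpha\mu(\Omega)\le\|g\|_1\le\|f\|_1 .
\end{equation}

Fix $x\notin\Omega$. The rational function
\[
z\longmapsto(z-L)^{-1}u(x)=\sum_\lambda\frac{Q_\lambda u(x)}{z-\lambda}
\]
is bounded near $0$. It is $O(|z|^{-2})$ at infinity, because $\sum_\lambda Q_\lambda u(x)=u(x)=0$. The residue theorem therefore gives
\[
F(L)b(x)=\frac1{2\pi i}\int_\Gamma F(z)\,z^{1/2}\,(z-L)^{-1}u(x)\,dz .
\]
By \eqref{eq:res} and \eqref{eq:off},
\begin{align*}
|F(L)b(x)|&\le\frac{\sup|F|}{\pi}\int_0^\infty T_tu(x)\int_0^\infty y^{1/2}e^{-cty}\,dy\,dt\\
&=\frac{\sup|F|}{2\sqrt\pi\,c^{3/2}}\int_0^\infty T_tu(x)\,t^{-3/2}\,dt\le c^{-3/2}\alpha\sup|F| .
\end{align*}

For general $f$, write $f1_{\{|f|>\alpha\}}$ as a combination, with coefficients $\pm1,\pm i$, of four non-negative functions. Each has $L^1$ norm at most $\alpha^{1-r}\|f\|_r^r$. Decompose each of them as above, take the union of the four exceptional sets, and add $f1_{\{|f|\le\alpha\}}$ to the good part. Then (i) and (ii) follow from \eqref{eq:mass} and $0\le g\le\alpha$, and (iii) follows by linearity.
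\end{proof}

\section{Statements of Main Theorems}\label{sec:main}

From now on $p$ is defined by $1/p=1/p_1+1/p_2$. We do not assume that $p\ge1$.

\subsection{Multipliers of finite smoothness}

\begin{thm}\label{thm:mihlin}
Let $1<p_1,p_2<\infty$. Let $L$ be a generator such that, for some $D>0$ and $\sigma\ge0$,
\begin{equation}\label{eq:poly}
\|L^{i\xi}\|_{p_k\to p_k}\le D(1+|\xi|)^\sigma,\qquad \xi\in\R,\ k=1,2 .
\end{equation}
Let $s>2\sigma+3$ be an integer, and let $m\in C^s((0,\infty)^2)$ satisfy
\begin{equation}\label{eq:mih}
|\partial^\alpha m(\lambda_1,\lambda_2)|\le(\lambda_1+\lambda_2)^{-|\alpha|},\qquad|\alpha|\le s .
\end{equation}
Then
\begin{equation}\label{eq:strong}
\|B_m(f_1,f_2)\|_p\le C\|f_1\|_{p_1}\|f_2\|_{p_2},\qquad f_k\in\D\cap L^{p_k},
\end{equation}
where $C$ depends only on $p_1,p_2,D,\sigma$ and $s$.
\end{thm}

\begin{rem}
Condition (MH) of order $\rho$ in \cite{Wrobel} implies \eqref{eq:poly} with $\sigma=\rho$, and $s>2\rho+4$ is assumed there. Thus Theorem \ref{thm:mihlin} gives the conclusion of \cite[Theorem 2.3]{Wrobel} without (PF) and without the restriction $p>1$. The technical hypothesis (WD) of that paper, which serves to define the restriction to the diagonal, is not needed either. The theorem applies, for instance, to the Laplacians on the $ax+b$ groups of exponential growth for which a Mihlin calculus is proved in \cite{HS}.
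\end{rem}

\subsection{Holomorphic multipliers}

\begin{defn}
Let $0<\theta<\pi$ and $0<\delta\le1$. A holomorphic function $m$ on $\Sigma_\theta\times\Sigma_\theta$ belongs to $\HH(\theta,\delta)$ if $|m|\le1$ and there are holomorphic functions $m_1,m_2$ on $\Sigma_\theta$ with
\[
|m(z_1,z_2)-m_1(z_1)|\le|z_2/z_1|^\delta,\qquad |m(z_1,z_2)-m_2(z_2)|\le|z_1/z_2|^\delta .
\]
\end{defn}

Note that $|m_1|,|m_2|\le1$. The Coifman--Meyer conditions $|m|\le1$ and $|\nabla m|\le(|z_1|+|z_2|)^{-1}$ place a constant multiple of $m$ in $\HH(\theta,1)$. Some condition near the axes is to be expected, since the Marcinkiewicz condition is insufficient even for bilinear Fourier multipliers \cite{GK}.

\begin{thm}\label{thm:hol}
Let $L$ be any generator and let $m\in\HH(\theta,\delta)$.
\begin{enumerate}[label=(\roman*)]
\item If $1<p_1,p_2<\infty$ and $\theta>\max(\theta_{p_1},\theta_{p_2})$, then \eqref{eq:strong} holds.
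\item If $1\le p_1,p_2<\infty$ and $\theta>\pi/2$, then for $f_k\in\D\cap L^{p_k}$,
\begin{equation}\label{eq:weak}
\sup_{t>0}\,t\,\mu\{|B_m(f_1,f_2)|>t\}^{1/p}\le C\|f_1\|_{p_1}\|f_2\|_{p_2}.
\end{equation}
\end{enumerate}
In both cases $C$ depends only on $p_1,p_2,\theta$ and $\delta$.
\end{thm}

Up to constant factors, $z_1/(z_1+z_2)$ lies in $\HH(\theta,1)$ for every $\theta<\pi/2$, and $\sqrt{z_1}/(\sqrt{z_1}+\sqrt{z_2})$ lies in $\HH(3\pi/4,1/2)$. By \eqref{eq:rule} we obtain the following consequence.

\begin{cor}
For every generator, the heat and Poisson paraproducts
\[
\int_0^\infty Le^{-tL}f_1\cdot e^{-tL}f_2\,dt,\qquad\int_0^\infty\sqrt L\,e^{-t\sqrt L}f_1\cdot e^{-t\sqrt L}f_2\,dt
\]
satisfy \eqref{eq:strong} for $1<p_1,p_2<\infty$. The second also satisfies \eqref{eq:weak} for $1\le p_1,p_2<\infty$. The constants depend only on $p_1$ and $p_2$.
\end{cor}

\begin{rem}
For $p_1=p_2=2$ the theorems impose no condition on the generator, so $B_m$ extends to a bounded map from $L^2\times L^2$ to $L^1$. Applying \eqref{eq:strong} or \eqref{eq:weak} to $\rho_\varepsilon(L)f_k$ and using Fatou's lemma, we get the same inequalities, with constant $4C$, for all $f_k\in L^2\cap L^{p_k}$. Hence $B_m$ extends to $L^{p_1}\times L^{p_2}$. If $L$ fails only to be injective, Theorem \ref{thm:hol} applies to $L+\varepsilon$, uniformly in $\varepsilon>0$.
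\end{rem}

\begin{rem}
The Dunkl heat semigroup is symmetric and Markovian \cite{Rosler}. For it, $B_m$ is the operator of \cite{MP} with symbol $m(|\xi|^2,|\eta|^2)$, and Theorem \ref{thm:hol} gives bounds independent of the dimension, the root system and the non-negative multiplicity function. The non-radial symbols and the weights of \cite{MP} are outside our scope. We also make no claim about infinite exponents or about the sharpness of $s$ and $\theta$.
\end{rem}

\section{Reduction to a Single Paraproduct}\label{sec:red}

In this section $L$ is any generator. Put
\[
\Theta(z_1,z_2)=\sum_j\psi(2^{-j}z_1)\phi(2^{-j}z_2).
\]
Then $1-\Theta=\sum_j\psi(2^{-j}z_1)(1-\phi(2^{-j}z_2))$. From \eqref{eq:phi} we see that $\Theta$ is holomorphic on $\Sigma_\theta\times\Sigma_\theta$ for each $\theta<\pi$, with
\begin{equation}\label{eq:Theta}
|\Theta|\le C\min(1,|z_1/z_2|),\qquad|1-\Theta|\le C\min(1,|z_2/z_1|).
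\end{equation}
By Cauchy's estimates, the logarithmic derivatives of $\Theta$ and $1-\Theta$ on $(0,\infty)^2$ obey the same bounds. For $f_1,f_2\in\D$ we write
\[
\Pi(f_1,f_2)=B_\Theta(f_1,f_2)=\sum_j\Delta_jf_1\cdot S_jf_2 .
\]

\begin{prop}\label{prop:red}
Let $L,m,p_1,p_2$ be as in Theorem \ref{thm:mihlin} or as in Theorem \ref{thm:hol}(i). Suppose that $\|\Pi(f_1,f_2)\|_p\le A\|f_1\|_{p_1}\|f_2\|_{p_2}$ for $f_k\in\D\cap L^{p_k}$. Then \eqref{eq:strong} holds with constant $C(1+A)$.
\end{prop}

\begin{proof}
\underline{Splitting of the symbol.}
In the setting of Theorem \ref{thm:mihlin}, put $\delta=1$, $m_1(\lambda_1)=m(\lambda_1,0+)$ and $m_2(\lambda_2)=m(0+,\lambda_2)$. Integrating \eqref{eq:mih} in the second variable, we find that $m_1\in C^{s-1}$ and that, for $a\le s-1$,
\[
|m_1^{(a)}(\lambda_1)|\le\lambda_1^{-a},\qquad|\partial_1^a(m-m_1)|\le\lambda_2\lambda_1^{-a-1}.
\]
For $a_2\ge1$ and $a_1+a_2\le s$, \eqref{eq:mih} gives
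\[
\lambda_1^{a_1}\lambda_2^{a_2}|\partial_1^{a_1}\partial_2^{a_2}m|\le\min(1,\lambda_2/\lambda_1).
\]
Hence the logarithmic derivatives of $m-m_1$ up to order $s-1$ are $O(\min(1,\lambda_2/\lambda_1))$. The symmetric statement holds for $m-m_2$.

In both settings define
\[
n=(m-m_1)\Theta+(m-m_2)(1-\Theta).
\]
By \eqref{eq:Theta},
\begin{equation}\label{eq:n}
|n(z_1,z_2)|\le C\min(|z_1/z_2|,|z_2/z_1|)^\delta .
\end{equation}
In the holomorphic setting this holds on $\Sigma_\theta\times\Sigma_\theta$. In the other setting it holds on $(0,\infty)^2$, for $n$ and for its logarithmic derivatives up to order $s-1$. Since $m=m_1\Theta+m_2(1-\Theta)+n$,
\begin{equation}\label{eq:split}
\begin{aligned}
B_m(f_1,f_2)={}&\Pi(m_1(L)f_1,f_2)-\Pi(f_1,m_2(L)f_2)\\
&+f_1\cdot m_2(L)f_2+B_n(f_1,f_2).
\end{aligned}
\end{equation}
The operators $m_k(L)$ preserve $\D$. It remains to estimate $B_n$ and to bound $m_k(L)$ on $L^{p_k}$.

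\medskip\noindent\underline{Estimate of $B_n$.}
Let $\kappa=\psi/\chi$, so that $|\kappa(z)|\le C\min(|z|,|z|^{-1})$ in each sector. Put
\[
n_{jk}(z_1,z_2)=n(2^jz_1,2^kz_2)\kappa(z_1)\kappa(z_2).
\]
Using \eqref{eq:n} with $\delta/2$ in place of $\delta$, we get
\[
|n_{jk}(z_1,z_2)|\le C\,2^{-\delta|j-k|/2}\min(|z_1|,|z_1|^{-1})^{1/2}\min(|z_2|,|z_2|^{-1})^{1/2},
\]
again including logarithmic derivatives in the setting of Theorem \ref{thm:mihlin}. Consider the Mellin transform
\[
c_{jk}(\xi,\eta)=\frac1{4\pi^2}\int_0^\infty\!\!\int_0^\infty n_{jk}(\lambda_1,\lambda_2)\lambda_1^{-i\xi}\lambda_2^{-i\eta}\,\frac{d\lambda_1}{\lambda_1}\frac{d\lambda_2}{\lambda_2}.
\]
It satisfies
\begin{equation}\label{eq:coef}
|c_{jk}(\xi,\eta)|\le C\,2^{-\delta|j-k|/2}\,\omega(\xi)\omega(\eta),
\end{equation}
with the following choice of $\omega$. In the setting of Theorem \ref{thm:mihlin}, integration by parts allows $\omega(\xi)=(1+|\xi|)^{-(s-1)/2}$. In the holomorphic setting we fix $\theta'$ with $\max(\theta_{p_1},\theta_{p_2})<\theta'<\theta$. Rotating each ray of integration by $\pm\theta'$ allows $\omega(\xi)=e^{-\theta'|\xi|}$. In both cases $\omega$ is integrable, and by \eqref{eq:poly} or Theorem \ref{thm:CD},
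\begin{equation}\label{eq:int}
\int_\R\omega(\xi)\,\|L^{i\xi}\|_{q\to q}\,d\xi\le C,\qquad q\in\{p_1,p_2\}.
\end{equation}

Write $\chi_j(\lambda)=\chi(2^{-j}\lambda)$. Since $\sum_j\psi(2^{-j}\lambda)=1$ and $\psi=\chi\kappa$, Mellin inversion gives
\[
n(\lambda_1,\lambda_2)=\sum_{j,k}\iint c_{jk}(\xi,\eta)\,2^{-i(j\xi+k\eta)}\,\chi_j(\lambda_1)\lambda_1^{i\xi}\,\chi_k(\lambda_2)\lambda_2^{i\eta}\,d\xi\,d\eta .
\]
By \eqref{eq:coef}, the rule \eqref{eq:rule} applies to this expansion. With
\[
N_jf=\int_\R\omega(\xi)\,|\chi_j(L)L^{i\xi}f|\,d\xi,
\]
we obtain the pointwise bound
\begin{align*}
|B_n(f_1,f_2)|&\le C\sum_{j,k}2^{-\delta|j-k|/2}N_jf_1\cdot N_kf_2\\
&\le C\Big(\sum_j(N_jf_1)^2\Big)^{1/2}\Big(\sum_k(N_kf_2)^2\Big)^{1/2}.
\end{align*}
For $q\in\{p_1,p_2\}$, Minkowski's inequality, Theorem \ref{thm:square} and \eqref{eq:int} give
\[
\Big\|\Big(\sum_j(N_jf)^2\Big)^{1/2}\Big\|_q\le\int_\R\omega(\xi)\,\|G_\chi(L^{i\xi}f)\|_q\,d\xi\le C\|f\|_q .
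\]
H\"older's inequality, which is valid for every $p>0$, now proves \eqref{eq:strong} for $B_n$.

\medskip\noindent\underline{Estimate of $m_k(L)$.}
In the holomorphic setting this is Theorem \ref{thm:CD}. In the other setting we use the argument of Meda \cite{Meda}. The one-variable version of the expansion above reads
\[
m_k(\lambda)=\sum_j\int c_j(\xi)\chi_j(\lambda)\lambda^{i\xi}\,d\xi,\qquad|c_j(\xi)|\le C\omega(\xi).
\]
We have $\chi=\beta^2$ with $\beta(z)=z^{1/2}/(1+z)\in\Psi$. Hence, by Theorem \ref{thm:square} and \eqref{eq:int},
\[
|\langle m_k(L)f,h\rangle|\le C\int\omega(\xi)\|G_\beta(L^{i\xi}f)\|_{p_k}\|G_\beta h\|_{p_k'}\,d\xi\le C\|f\|_{p_k}\|h\|_{p_k'} .
\]
Inserting these estimates in \eqref{eq:split} completes the proof.
\end{proof}

\section{Proofs of the Inequalities for Chains}\label{sec:chains}

Throughout this section $L$ is a chain. We begin with the paraproduct in the Banach range.

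\begin{thm}\label{thm:para}
If $1<p,p_1,p_2<\infty$, then $\|\Pi(f_1,f_2)\|_p\le C\|f_1\|_{p_1}\|f_2\|_{p_2}$.
\end{thm}

\begin{proof}
For $\ell\ge0$ and $e\in\{0,1\}$ put
\[
\Lambda_\ell^e(u,v,w)=\sum_j\int\Delta_{j+\ell}u\cdot\Delta_jv\cdot S_{j-e}w\,d\mu .
\]
The function $\beta(z)=(1+z)\psi(z)/z$ belongs to $\Psi$, and $\Delta_k=(I-R_k)\beta(2^{-k}L)$. Moving $I-R_{j+\ell}$ onto the product, we get
\[
\Lambda^e_\ell(u,v,w)=\sum_j\int\beta(2^{-j-\ell}L)u\cdot(I-R_{j+\ell})(\Delta_jv\cdot S_{j-e}w)\,d\mu .
\]
Let $r_1,r_2,r_3\in(1,\infty)$ satisfy $1/r_1+1/r_2+1/r_3=1$. The Cauchy--Schwarz and H\"older inequalities, together with Theorems \ref{thm:square} and \ref{thm:product}, give
\begin{equation}\label{eq:tri}
|\Lambda^e_\ell(u,v,w)|\le C\,2^{-\epsilon\ell}\|u\|_{r_1}\|v\|_{r_2}\|w\|_{r_3}.
\end{equation}

For any function $f_3$ we have
\[
\int\Pi(f_1,f_2)f_3\,d\mu=\sum_{j_2\le j_1}\ \sum_{j_3\in\Z}\int\Delta_{j_1}f_1\cdot\Delta_{j_2}f_2\cdot\Delta_{j_3}f_3\,d\mu .
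\]
The series converges absolutely, because $L$ is an invertible matrix. Split it into the regions $j_3\ge j_1$, $j_2\le j_3<j_1$ and $j_3<j_2$, and in each region sum over the smallest index first. The three parts are
\[
\sum_{\ell\ge0}\Lambda^0_\ell(f_3,f_1,f_2),\qquad\sum_{\ell\ge1}\Lambda^0_\ell(f_1,f_3,f_2),\qquad\sum_{\ell\ge0}\Lambda^1_\ell(f_1,f_2,f_3).
\]
By \eqref{eq:tri}, each is bounded by $C\|f_1\|_{p_1}\|f_2\|_{p_2}\|f_3\|_{p'}$. The theorem follows by duality.
\end{proof}

\begin{thm}\label{thm:chain}
Let $m\in\HH(\theta,\delta)$ with $\theta>\pi/2$. Then \eqref{eq:weak} holds for $1\le p_1,p_2<\infty$, and \eqref{eq:strong} holds for $1<p_1,p_2<\infty$. The constants are the same for all chains.
\end{thm}

\begin{proof}
Fix $1\le p_1,p_2<\infty$ and put $q=2+\max(p_1,p_2)$. By Theorem \ref{thm:para} and Proposition \ref{prop:red},
\begin{equation}\label{eq:apriori}
\|B_m(h_1,h_2)\|_{q/2}\le C\|h_1\|_q\|h_2\|_q .
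\end{equation}

\medskip\noindent\underline{A maximal function.}
Let
\[
\mathcal M_1h=\sup_{z\in\Sigma_\theta}|m(L,z)h|,\qquad\mathcal M_2h=\sup_{z\in\Sigma_\theta}|m(z,L)h| .
\]
Fix $z\in\Sigma_\theta$ and put $r(w)=(1+w/|z|)^{-1}$. Then
\[
m(z,w)=m_1(z)r(w)+(1-r(w))m_2(w)+F_z(w),
\]
where
\[
F_z(w)=(m(z,w)-m_1(z))\,r(w)+(m(z,w)-m_2(w))(1-r(w)).
\]
On $\Sigma_\theta$ we have $|F_z(w)|\le C\min(|w/z|,|z/w|)^\delta$. Lemma \ref{lem:basic}(i) therefore gives
\[
\mathcal M_2h\le C\,Mh+2M(m_2(L)h).
\]
The operator $\mathcal M_1$ is treated in the same way. By \eqref{eq:max} and Theorem \ref{thm:CD},
\begin{equation}\label{eq:M12}
\|\mathcal M_1h\|_q+\|\mathcal M_2h\|_q\le C\|h\|_q .
\end{equation}

\medskip\noindent\underline{Proof of \eqref{eq:weak}.}
We may assume that $\|f_1\|_{p_1}=\|f_2\|_{p_2}=1$. Given $t>0$, put $\alpha_k=t^{p/p_k}$, so that $\alpha_1\alpha_2=t$. Apply Proposition \ref{prop:CZ} to $f_k$, with $r=p_k$ and $\alpha=\alpha_k$. We obtain $f_k=g_k+b_k$ and sets $\Omega_k$ with
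\begin{equation}\label{eq:good}
\mu(\Omega_k)\le4t^{-p},\qquad\|g_k\|_q^q\le C\alpha_k^q\,t^{-p}.
\end{equation}

Let $x\notin\Omega_1\cup\Omega_2$. For any function $h$, \eqref{eq:finite} shows that
\[
B_m(b_1,h)(x)=F(L)b_1(x),\qquad\text{where }F(z)=\big(m(z,L)h\big)(x).
\]
This $F$ is bounded and holomorphic in $\Sigma_\theta$, so Proposition \ref{prop:CZ}(iii) gives
\[
|B_m(b_1,h)(x)|\le C\alpha_1\mathcal M_2h(x).
\]
Likewise $|B_m(h,b_2)(x)|\le C\alpha_2\mathcal M_1h(x)$. Applying Proposition \ref{prop:CZ}(iii) to $b_2$ and the functions $m(z,\cdot)$, we also get $\mathcal M_2b_2(x)\le C\alpha_2$. Altogether, outside $\Omega_1\cup\Omega_2$,
\[
|B_m(f_1,f_2)|\le|B_m(g_1,g_2)|+C\big(\alpha_1\mathcal M_2g_2+\alpha_2\mathcal M_1g_1+t\big).
\]
Chebyshev's inequality, with \eqref{eq:apriori}, \eqref{eq:M12} and \eqref{eq:good}, yields
\begin{align*}
\mu\{|B_m(g_1,g_2)|>t\}&\le Ct^{-q/2}\big(\|g_1\|_q\|g_2\|_q\big)^{q/2}\le Ct^{-p},\\
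\mu\{\mathcal M_kg_k>\alpha_k\}&\le C\alpha_k^{-q}\|g_k\|_q^q\le Ct^{-p}.
\end{align*}
Hence $\mu\{|B_m(f_1,f_2)|>C_0t\}\le Ct^{-p}$ for a constant $C_0$ independent of $t$ and of the chain. This is \eqref{eq:weak}.

\medskip\noindent\underline{Proof of \eqref{eq:strong}.}
We use the multilinear Marcinkiewicz theorem \cite{GLLZ} in the following form. Suppose that a bilinear operator maps $L^{r_1}\times L^{r_2}$ into $L^{r,\infty}$, where $1/r=1/r_1+1/r_2$, for three non-collinear points $(1/r_1,1/r_2)$. Then it is of strong type at every interior point of the triangle they span, with a bound depending only on the exponents and the three weak type bounds. Every point of $(0,1)^2$ is interior to a triangle at whose vertices \eqref{eq:weak} has just been proved.
\end{proof}

\section{Proofs of the Multiplier Theorems}\label{sec:proofs}

It remains to pass from chains to arbitrary generators.

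\begin{lem}\label{lem:transfer}
Let $m\in\HH(\theta,\delta)$ with $\theta>\pi/2$, let $1\le p_1,p_2<\infty$, and let $Y$ stand for $L^p$ or $L^{p,\infty}$. Suppose that
\[
\|B_m(f_1,f_2)\|_Y\le A\|f_1\|_{p_1}\|f_2\|_{p_2}
\]
for every chain. Then this holds, with constant $4A$, for every generator and all $f_k\in\D\cap L^{p_k}$.
\end{lem}

\begin{proof}
Fix $\varepsilon>0$, and let $\Gamma$ be the contour of Section \ref{sec:prel}. For a non-negative self-adjoint operator $H$ on an $L^2$ space, put
\begin{multline*}
\mathcal B_H(f_1,f_2)=\frac1{(2\pi i)^2}\int_\Gamma\!\int_\Gamma m(z_1,z_2)\rho_\varepsilon(z_1)\rho_\varepsilon(z_2)\\
\times(z_1-H)^{-1}f_1\cdot(z_2-H)^{-1}f_2\,dz_1\,dz_2 .
\end{multline*}
Since $\|(z-H)^{-1}\|_{2\to2}\le|z|^{-1}$ on $\Gamma$, the integral converges absolutely in $L^1$. If $H$ is a generator, then Cauchy's formula and \eqref{eq:rule} identify it with $B_m(\rho_\varepsilon(H)f_1,\rho_\varepsilon(H)f_2)$, where $B_m$ is formed with $H$. Thus, for every chain $H$,
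\begin{equation}\label{eq:goal}
\|\mathcal B_H(f_1,f_2)\|_Y\le4A\|f_1\|_{p_1}\|f_2\|_{p_2}.
\end{equation}

This inequality is stable under the following limits. Suppose that $\|f_{k,\nu}\|_q\le\|f_k\|_q$ for $q\in\{2,p_k\}$, and that
\[
(z-H_\nu)^{-1}f_{k,\nu}\to(z-H)^{-1}f_k\quad\text{in }L^2,\qquad z\in\Gamma,\ k=1,2 .
\]
Then $\mathcal B_{H_\nu}(f_{1,\nu},f_{2,\nu})\to\mathcal B_H(f_1,f_2)$ in $L^1$, by dominated convergence. A subsequence converges almost everywhere, so \eqref{eq:goal} passes to the limit by Fatou's lemma.

\medskip\noindent\underline{Step 1: matrices with complex entries.}
Let $X$ be finite, with points of positive mass. Let $K$ be self-adjoint on $L^2$ and contractive on $L^\infty$, and let $H=\tau I+\tau^{-1}(I-K)$ with $\tau>0$. We prove \eqref{eq:goal} for $H$. We have $\sum_y|K(x,y)|\le1$, and we can write
\[
K(x,y)=|K(x,y)|\,\upsilon(x,y),\qquad|\upsilon|=1,\quad\upsilon(y,x)=\overline{\upsilon(x,y)} .
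\]
By stability under limits, we may assume that $\upsilon$ takes its values in the group $U$ of $N$th roots of unity, for some even $N$.

Give $X\times U$ the product of $\mu$ and the uniform probability measure, and define
\[
\widetilde KF(x,\zeta)=\sum_y|K(x,y)|\,F(y,\upsilon(x,y)\zeta).
\]
The matrix $\widetilde K$ has non-negative entries, and $\widetilde K1\le1$. It is self-adjoint, because $\mu(x)|K(x,y)|$ is symmetric and $\upsilon(y,x)=\upsilon(x,y)^{-1}$. Hence $\widetilde H=\tau I+\tau^{-1}(I-\widetilde K)$ is a chain.

Put $Jf(x,\zeta)=\zeta f(x)$. Then $\widetilde KJ=JK$, and therefore
\[
\mathcal B_{\widetilde H}(Jf_1,Jf_2)(x,\zeta)=\zeta^2\,\mathcal B_H(f_1,f_2)(x).
\]
Since $|\zeta|=1$, inequality \eqref{eq:goal} for $\widetilde H$ implies \eqref{eq:goal} for $H$.

\medskip\noindent\underline{Step 2: bounded generators.}
Let $L$ be a generator on $(X,\mu)$, let $f_k\in L^2\cap L^{p_k}$, and put $H=\tau I+\tau^{-1}(I-T_\tau)$. The closed span $V$ of the functions $T_\tau^jf_k$, for $j\ge0$ and $k=1,2$, is separable and reduces $H$.

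Approximating a dense sequence of $V$ by simple functions, we find finite families $\mathcal P_\nu$ of disjoint sets of finite positive measure with the following property. If $E_\nu$ is the orthogonal projection onto the span of their indicator functions, then $E_\nu h\to h$ for every $h\in V$. The operators $E_\nu$ are contractions on every $L^q$. Put
\[
H_\nu=\tau I+\tau^{-1}(I-E_\nu T_\tau E_\nu).
\]
The range of $E_\nu$ is invariant under $H_\nu$. It can be identified with the functions on the finite set $\mathcal P_\nu$, in a way that preserves products and distribution functions. So Step 1 gives \eqref{eq:goal} for $\mathcal B_{H_\nu}(E_\nu f_1,E_\nu f_2)$.

We have $H_\nu h\to Hh$ for $h\in V$, and $(z-H)^{-1}f_k\in V$. Hence
\[
(z-H_\nu)^{-1}f_k-(z-H)^{-1}f_k=(z-H_\nu)^{-1}(H_\nu-H)(z-H)^{-1}f_k\to0 .
\]
As $E_\nu f_k\to f_k$, it follows that $(z-H_\nu)^{-1}E_\nu f_k\to(z-H)^{-1}f_k$. Thus \eqref{eq:goal} holds for $H$.

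\medskip\noindent\underline{Step 3: conclusion.}
As $\tau\to0$ we have $\tau+\tau^{-1}(1-e^{-\tau\lambda})\to\lambda$. By the spectral theorem, the resolvents of the operators in Step 2 converge strongly to those of $L$. So \eqref{eq:goal} holds for $L$, that is,
\[
\|B_m(\rho_\varepsilon(L)f_1,\rho_\varepsilon(L)f_2)\|_Y\le4A\|f_1\|_{p_1}\|f_2\|_{p_2}.
\]
If $f_k\in\D$, then \eqref{eq:cont} shows that the function on the left tends to $B_m(f_1,f_2)$ in $L^1$ as $\varepsilon\to0$. Fatou's lemma completes the proof.
\end{proof}

\begin{proof}[Proofs of Theorem \ref{thm:mihlin} and Theorem \ref{thm:hol}]
Theorem \ref{thm:chain} and Lemma \ref{lem:transfer} prove Theorem \ref{thm:hol}(ii). They also prove \eqref{eq:strong} for every generator, all $1<p_1,p_2<\infty$, and all $m\in\HH(\theta,\delta)$ with $\theta>\pi/2$. By \eqref{eq:Theta}, a constant multiple of $\Theta$ belongs to $\HH(3\pi/4,1)$. Consequently
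\[
\|\Pi(f_1,f_2)\|_p\le C\|f_1\|_{p_1}\|f_2\|_{p_2},\qquad1<p_1,p_2<\infty,
\]
for every generator, with $C$ depending only on $p_1$ and $p_2$. Proposition \ref{prop:red} now gives Theorem \ref{thm:mihlin} and Theorem \ref{thm:hol}(i).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bernicot} F. Bernicot, A $T(1)$-theorem in relation to a semigroup of operators and applications to new paraproducts, \emph{Trans. Amer. Math. Soc.} 364 (2012), 6071--6108.

\bibitem{BCF} F. Bernicot, T. Coulhon and D. Frey, Sobolev algebras through heat kernel estimates, \emph{J. \'Ec. polytech. Math.} 3 (2016), 99--161.

\bibitem{BF} F. Bernicot and D. Frey, Sobolev algebras through a ``carr\'e du champ'' identity, arXiv:1612.00280.

\bibitem{BH} \emph{The bilinear H\"ormander multiplier theorem for the Dunkl transforms}, preprint, arXiv:2612.14526.

\bibitem{CD} A. Carbonaro and O. Dragi\v{c}evi\'c, Functional calculus for generators of symmetric contraction semigroups, \emph{Duke Math. J.} 166 (2017), 937--974.

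\bibitem{CDKS} A. Carbonaro, O. Dragi\v{c}evi\'c, V. Kova\v{c} and K. A. \v{S}kreb, Trilinear embedding for divergence-form operators with complex coefficients, arXiv:2101.11694.

\bibitem{CM} R. R. Coifman and Y. Meyer, \emph{Au del\`a des op\'erateurs pseudo-diff\'erentiels}, Ast\'erisque 57, 1978.

\bibitem{Cowling} M. G. Cowling, Harmonic analysis on semigroups, \emph{Ann. of Math.} 117 (1983), 267--283.

\bibitem{DS} N. Dunford and J. T. Schwartz, \emph{Linear Operators, Part I}, Interscience, 1958.

\bibitem{Frey} D. Frey, Paraproducts via $H^\infty$-functional calculus, \emph{Rev. Mat. Iberoam.} 29 (2013), 635--663.

\bibitem{GK} L. Grafakos and N. J. Kalton, The Marcinkiewicz multiplier condition for bilinear operators, \emph{Studia Math.} 146 (2001), 115--156.

\bibitem{GLLZ} L. Grafakos, L. Liu, S. Lu and F. Zhao, The multilinear Marcinkiewicz interpolation theorem revisited: the behavior of the constant, \emph{J. Funct. Anal.} 262 (2012), 2289--2313.

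\bibitem{GT} L. Grafakos and R. H. Torres, Multilinear Calder\'on--Zygmund theory, \emph{Adv. Math.} 165 (2002), 124--164.

\bibitem{GS} B. Gustafsson and M. Sakai, Properties of some balayage operators, with applications to quadrature domains and moving boundary problems, \emph{Nonlinear Anal.} 22 (1994), 1221--1245.

\bibitem{Haase} M. Haase, Form inequalities for symmetric contraction semigroups, in \emph{Ordered Structures and Applications}, Birkh\"auser, 2016.

\bibitem{HS} W. Hebisch and T. Steger, Multipliers and singular integrals on exponential growth groups, \emph{Math. Z.} 245 (2003), 37--61.

\bibitem{HM} P. Honz\'ik and M. Male\v{c}ek, Boundedness of bilinear radial Fourier multipliers, arXiv:2601.09412.

\bibitem{KS} C. E. Kenig and E. M. Stein, Multilinear estimates and fractional integration, \emph{Math. Res. Lett.} 6 (1999), 1--15.

\bibitem{LLL} Bo Li, Ji Li and Jinxia Li, A geometry-independent endpoint estimate for the Littlewood--Paley $g$-function generated by the Poisson semigroup, arXiv:2610.21847.

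\bibitem{Meda} S. Meda, A general multiplier theorem, \emph{Proc. Amer. Math. Soc.} 110 (1990), 639--647.

\bibitem{Meyer} P.-A. Meyer, D\'emonstration probabiliste de certaines in\'egalit\'es de Littlewood--Paley, in \emph{S\'eminaire de Probabilit\'es X}, Lecture Notes in Math. 511, Springer, 1976.

\bibitem{MP} S. Mukherjee and S. Parui, Weighted bilinear multiplier theorems in Dunkl setting via singular integrals, arXiv preprint, November 2023.

\bibitem{MS} C. Muscalu and W. Schlag, \emph{Classical and Multilinear Harmonic Analysis, Vol. II}, Cambridge University Press, 2013.

\bibitem{OSS} Y. Ouyang, D. Spector and C. B. Stockdale, A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform, preprint, 2026.

\bibitem{Rosler} M. R\"osler, Generalized Hermite polynomials and the heat equation for Dunkl operators, \emph{Comm. Math. Phys.} 192 (1998), 519--542.

\bibitem{Stein} E. M. Stein, \emph{Topics in Harmonic Analysis Related to the Littlewood--Paley Theory}, Princeton University Press, 1970.

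\bibitem{Wrobel} B. Wr\'obel, Approaching bilinear multipliers via a functional calculus, \emph{J. Geom. Anal.} 28 (2018), 3048--3080; arXiv:1609.01083.

\end{thebibliography}

\end{document}
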